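# A stiffness-independent stability theory for Runge–Kutta methods on time-dependent problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Runge–Kutta methods are stable on every stable, time-dependent, linear ODE, for steps limited only by the time scale on which the resolvent of the coefficient matrix varies. No contractivity, energy norm, sectoriality or singular perturbation form is assumed. The constants do not depend on the stiffness, the dimension or the norm. A method whose Runge–Kutta matrix has spectrum in the open right half-plane has this property exactly when its stability function has odd order and modulus less than one on the punctured imaginary axis and at infinity. Arbitrary step-size sequences require L-stability in addition. A parallel criterion holds for explicit methods under a CFL condition. Thus the Radau and Dormand–Prince methods pass, while every method of even linear order is exponentially unstable on a family of exponentially stable $2\times2$ systems. The theory gives stiffness-independent approximation of the Sacker–Sell spectrum, global error bounds for nonlinear problems without a one-sided Lipschitz condition, and stability of explicit–implicit switching.

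## 1 Introduction

The purpose of an implicit method is to take steps much longer than the fastest time scale of the problem. For constant coefficients, A-stability [6] explains when this is safe. For a time-dependent system $\dot x=A(t)x$, stability is not decided by eigenvalues, and the scalar test equation loses its justification. Steyer and Van Vleck [23] used Lyapunov and Sacker–Sell spectra to build a stability theory for such systems that does not assume contractivity. Their argument needs the local error to be small in the operator norm, so it needs $h\|A(t)\|$ to be small. It leaves open the case for which implicit methods were designed: if the ODE is stable and the steps resolve the variation of its coefficients, is the numerical solution stable, however stiff the ODE may be?

This paper answers that question. We assume a bound $K$ on the transition matrix over a time $1/L$, and we assume that $(I-\tau A(t))^{-1}$ is $L$-Lipschitz in $t$. Theorem 3.1 shows that dissipative methods of odd order are then stable whenever $Lh\le c(K)$. To our knowledge this is new even for the implicit Euler method. Theorem 3.2 gives the converse, and so a characterization in terms of the stability function. It also treats the time-dependent CFL condition, whose role in PDE problems is raised at the end of [23].

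Theorems 3.3 and 3.4 concern long times. The first shows that exponential decay rates are inherited when $L$ is small. The second shows that, when fast transients die out, the Sacker–Sell spectrum is approximated to the stage order, in the sense of dichotomy margins. Theorem 4.1 is a global error bound for nonlinear problems. None of these results restricts $h\|A(t)\|$ at implicit steps.

Earlier stiff theories impose structure on the equation. B-stability [5] assumes contractivity in a fixed inner product. Auzinger, Frank and Kirlinger [1] pointed out that many stiff problems have no moderate one-sided Lipschitz constant, and proposed a geometric replacement [2]. Other results assume a non-oscillatory or singularly perturbed form [9, 17], sectoriality [8], or decay of the frozen systems together with a small derivative of $A$ [13]. In the theory of hyperbolic evolution equations, boundedness of products of resolvents is a hypothesis [14, 25], and Kato's form of it is known not to be necessary for well-posedness [20]. Here the boundedness of the numerical propagator is deduced from that of the exact one.

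The closest positive result is the autonomous theorem of Brenner and Thomée [4]; see also [12] and, for variable steps, [3]. It bounds powers of a rational approximation of a bounded semigroup through the Hille–Phillips calculus, and the bound is uniform for dissipative approximations of odd order. The same parity appears in the work of Kreiss [16] and Thomée [26] on difference schemes. We use their scalar Fourier technique. The new ingredients are a substitute for the Hille–Phillips calculus when $A$ depends on time, and an induction that handles arbitrary meshes. For explicit methods, [19, 24] treat constant coefficients, and [22] shows that energy stability can fail for nonautonomous problems.

The following equation shows what can go wrong:
$$\dot x=A(t)x,\qquad A(t)=(i\Omega-\alpha)I+i\Delta\big(\phi(t)\Pi_1+\phi(t-1)\Pi_2\big),\qquad \Pi_1=\Pi_2^T=\begin{pmatrix}1&a\\0&0\end{pmatrix}.\tag{1.1}$$
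Here $\alpha,\Omega,a>0$ and $\Delta\in2\pi\mathbb N$. The function $\phi\ge0$ is smooth and $2$-periodic, vanishes on $[1,2]$, and has $\int_0^1\phi=1$. The matrices $\Pi_j$ are projections, so the transition matrix over each of $[0,1]$ and $[1,2]$ is a multiple of $I$. Therefore
$$\|X(t,s)\|\le Ke^{-\alpha(t-s)},\qquad K=(1+2\|\Pi_1\|)^2 .$$
Every frozen eigenvalue has real part $-\alpha$. For $\Delta\ll\Omega$, the matrix $A$ is constant up to a relative perturbation that is small with all its derivatives.

Nevertheless, for any method of even linear order we can fix $a$ and $\alpha$, and let $h\to0$, $\Delta/\Omega\to0$ and $h\|A\|\to0$, so that the numerical solution at least doubles in every period. This applies to the classical fourth-order method, and to the L-stable and algebraically stable Lobatto IIIC methods. By Theorem 3.3 it cannot happen for a Radau method.

Section 2 fixes definitions and proves some resolvent estimates. The linear theorems are stated in Section 3.1. Section 3.2 analyzes the test problems and proves necessity, and Section 3.3 proves sufficiency. Section 4 treats nonlinear equations, Section 5 treats particular problems and methods, and Section 6 discusses limitations. An auxiliary rational approximation is constructed in the appendix.

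## 2 Preliminaries

### 2.1 Stability of initial value problems

Give $\mathbb C^d$ any norm; real systems are included by complexification. Let $A$ be a continuous matrix function on $\mathbb R$ or on a right half-line, and let $X(t,s)$ be the transition matrix of $\dot x=A(t)x$.

**Definition 2.1.** Let $K\ge1$ and $L>0$. We write $A\in\mathcal S(K,L)$ if

- **(S1)** $\|X(t,s)\|\le K$ for $0\le t-s\le1/L$;
- **(S2)** for $0<\tau\le1/L$, the matrix $(I-\tau A(t))^{-1}$ exists and is $L$-Lipschitz in $t$.

Neither condition bounds $\|A\|$. Conditions on the time derivative of the resolvent go back to Kato and Tanabe [15]. Examples are given in Section 5.1.

### 2.2 One-step methods

We consider consistent real Runge–Kutta methods with matrix $\mathsf A=(a_{ij})$, weights $b_i$ and nodes $c_i=\sum_ja_{ij}\in[0,1]$. The stability function satisfies
$$R(z)=e^z+\kappa z^{q}+O(z^{q+1}),\qquad \kappa\ne0,\quad q=p+1,$$
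and $p$ is called the *linear order*. A method is

- *regular* if the eigenvalues of $\mathsf A$ have positive real parts;
- *dissipative* if it is regular and $|R(iy)|<1$ for $0<|y|\le\infty$;
- *locally dissipative* if $|R(iy)|<1$ for all small $y\neq0$.

For odd $p$, local dissipativity means $i^q\kappa<0$. A method has *stage order* $\ell$ if its stages and its final quadrature are exact for polynomial solutions of degree at most $\ell$.

On a mesh $t_{n+1}=t_n+h_n$ with $\bar h=\sup h_n$, the numerical solution is $x_{n+1}=\Phi_nx_n$. We put $\Phi(n,m)=\Phi_{n-1}\cdots\Phi_m$.

**Definition 2.2.** A method *inherits stability* on a class of meshes if for every $K$ there are $c,C>0$ with the following property. For every $L$, dimension, norm and $A\in\mathcal S(K,L)$, and every mesh in the class with $L\bar h\le c$, the step matrices are defined and
$$\|\Phi(n,m)\|\le C\qquad\text{for }0\le t_n-t_m\le1/L.\tag{2.1}$$
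It *inherits stability under a CFL condition* if this holds for all meshes that also satisfy $h_n\|A(t_n)\|\le c$ for all $n$.

The positive results allow the method to change from step to step.

**Definition 2.3.** An *admissible scheme* is a finite list of methods with the same odd linear order. Each is designated *free* or *restricted*. Free methods must be dissipative, and restricted methods must be locally dissipative. Each step may use any method in the list. If some free method has $R(\infty)\ne0$, we fix $\rho\ge1$ and allow only meshes with $\rho^{-1}\le h_{n+1}/h_n\le\rho$. Otherwise all meshes are allowed. Condition CFL$(c)$ means that $h_n\|A(t_n)\|\le c$ at every restricted step.

Unless stated otherwise, constants $c$, $C$ and $O(\cdot)$ terms depend only on $K$ and the scheme, including $\rho$.

### 2.3 Spectral theory

Given $\Theta\ge\bar h$, choose mesh points $s_j$ with $2\Theta\le s_{j+1}-s_j\le3\Theta$. On bounded sequences define
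$$(\mathcal X_\gamma v)_{j+1}=e^{-\gamma(s_{j+1}-s_j)}X(s_{j+1},s_j)v_j,$$
with $(\mathcal X_\gamma v)_0=0$ on a half-line. Define $\mathcal P_\gamma$ in the same way from the numerical propagator. The *dichotomy margins* are
$$\mathfrak m(\gamma)=\|(I-\mathcal X_\gamma)^{-1}\|^{-1},\qquad \mathfrak m_h(\gamma)=\|(I-\mathcal P_\gamma)^{-1}\|^{-1},$$
with the value $0$ when there is no inverse.

On $\mathbb R$, invertibility is equivalent to an exponential dichotomy [11, Theorem 7.6.5]. So the zero sets of $\mathfrak m$ and $\mathfrak m_h$ are the Sacker–Sell spectra of the ODE and of the numerical solution. If $\dot x=(A-\gamma I)x$ has a dichotomy with constant $K_1$ and rate $\alpha$, summing its Green's function gives
$$\mathfrak m(\gamma)\ge(1-e^{-2\alpha\Theta})/(2K_1).\tag{2.2}$$
On a half-line, (2.2) holds when the dichotomy projection is $I$. There the blocks of $(I-\mathcal P_\gamma)^{-1}$ are the weighted numerical propagators between the points $s_j$, so these are bounded by $1/\mathfrak m_h(\gamma)$.

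### 2.4 Rational functions of the coefficient matrix

Call $B(t)$ *normalized* if its transition matrix satisfies $\|Y(t,s)\|\le K$ for all $t\ge s$, and
$$J_\tau(t)=(I-\tau B(t))^{-1}$$
exists and is $1$-Lipschitz in $t$ for $0<\tau\le1$.

Let $A\in\mathcal S(K,L)$, and rescale time so that $L=1$. Then $\|X(t,s)\|\le Ke^{\omega(t-s)}$ with $\omega=\ln K$. The matrix $B=A-\omega I$ is normalized, because
$$(I-\tau B)^{-1}=\frac1{1+\tau\omega}\Big(I-\frac{\tau}{1+\tau\omega}A\Big)^{-1}.\tag{2.3}$$

Let $\mathcal R$ be the algebra of rational functions bounded on $\operatorname{Re}z\le0$, and let $\mathcal R_j$ consist of those that are $O(z^{-j})$ at infinity. Each $F\in\mathcal R$ has the form
$$F(z)=F(\infty)+\int_0^\infty e^{sz}k_F(s)\,ds,$$
where $k_F$ is a decaying exponential polynomial. The norm $\|F\|_*=|F(\infty)|+\int|k_F|$ is submultiplicative. If $F\in\mathcal R_2$, then $k_F(0)=0$ and $k_{zF}=-k_F'$.

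In the next three lemmas $B$ is normalized. For a fixed time $t_*$ put
$$\langle g\rangle=\int_0^\infty g(s)Y(t_*+s,t_*)\,ds .$$

**Lemma 2.4.** *If $g$ is a decaying exponential polynomial and $0<\tau\le1$, then*
$$\big\|B(t)J_\tau(t)\langle g\rangle+J_\tau(t)\langle g'\rangle+g(0)J_\tau(t_*)\big\|\le K\int_0^\infty\Big(\frac{|t_*+s-t|}{\tau}\big(|g|+\tau|g'|\big)+|g|\Big)ds .$$

*Proof.* Put $u(s)=Y(t_*+s,t_*)$ and $D(s)=J_\tau(t)-J_\tau(t_*+s)$. Since $\tau BJ_\tau=J_\tau-I$ and $u'=B(t_*+s)u$,
$$B(t)J_\tau(t)u-J_\tau(t)u'=\tau^{-1}Du-Du'.$$
Multiply by $g$ and integrate by parts. The matrix to be estimated equals $\int_0^\infty(\tau^{-1}gD+(gD)')u\,ds$. Now use $\|u\|\le K$, $\|D(s)\|\le|t_*+s-t|$, and $\|D'\|\le1$ almost everywhere. ∎

**Lemma 2.5.** *For each $S\in\mathcal R$ there are $C,\tau_0>0$, depending only on $S$ and $K$, such that for $0<\tau\le\tau_0$ the matrix $S(\tau B(t))$ is defined, is bounded by $C$, and is $C$-Lipschitz in $t$. Moreover,*
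$$J_\tau(t_*)=\langle\tau^{-1}e^{-s/\tau}\rangle+O(\tau).\tag{2.4}$$

*Proof.* Let $\operatorname{Re}z>0$. Apply Lemma 2.4 with $t=t_*$ and $g=\tau^{-1}e^{-zs/\tau}$, and multiply by $\tau$. Writing $J=J_\tau(t_*)$ and $G=(z-\tau B(t_*))J=I+(z-1)J$, we get
$$G\langle g\rangle=J+O(\tau),\qquad\|\langle g\rangle\|\le K/\operatorname{Re}z,$$
where the implied constant depends on $z$. The case $z=1$ gives (2.4) and bounds $J$. In general,
$$G\big(I-(z-1)\langle g\rangle\big)=I+O(\tau).$$
So $G^{-1}$ is bounded for small $\tau$, uniformly in $t_*$. Hence $(z-\tau B)^{-1}=JG^{-1}$ is bounded and Lipschitz. Finally, $S$ is a polynomial in finitely many such resolvents. ∎

**Lemma 2.6.** *Let $A=B+\omega I$ with $\omega\in\mathbb R$, and let $h_n(1+|\omega|)\le c$. Assume that the method is regular or that $h_n\|B(t_n)\|\le c$. If $c$ is small enough, then $\Phi_n$ is defined and*
$$\Phi_n=R(h_nB(t_n))+O\big(h_n(1+|\omega|)\big).$$
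*If the stage order is $\ell$ and $x\in C^{\ell+1}$ solves $\dot x=A(t)x$, then*
$$\|x(t_{n+1})-\Phi_nx(t_n)\|\le Ch_n^{\ell+1}\max_{[t_n,t_{n+1}]}\|x^{(\ell+1)}\|.\tag{2.5}$$

*Proof.* Write $h=h_n$, $t=t_n$ and $J_{(i)}=(I-hA(t+c_ih))^{-1}$. The identity $I-hA=(I-hB)(I-h\omega J_h)$ gives
$$J_{(i)}=J_h(t)+O\big(h(1+|\omega|)\big).$$
Write the stage values as $J_{(i)}Z_i$. The step becomes
$$(\mathcal TZ)_i:=J_{(i)}Z_i-\sum_ja_{ij}(J_{(j)}-I)Z_j=x_n,\qquad x_{n+1}=x_n+\sum_ib_i(J_{(i)}-I)Z_i .\tag{2.6}$$

Replacing each $J_{(i)}$ by $J_h(t)$ gives an operator $\mathcal T_0$ and the output $R(hB(t))x_n$. The blocks of $\mathcal T_0^{-1}$ are the entries of $(1-z)(I-z\mathsf A)^{-1}$ evaluated at $hB(t)$. For a regular method these entries belong to $\mathcal R$, and Lemma 2.5 bounds them. If $\|hB(t)\|$ is small they are bounded by their power series. Hence $\mathcal T^{-1}$ is bounded, and the first claim follows.

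The exact solution satisfies (2.6) with defects $O(h^{\ell+1}\max\|x^{(\ell+1)}\|)$, which gives (2.5). ∎

The estimate for a single step is of the kind studied in van Veldhuizen's D-stability [27]. The difficulty lies in controlling the product of many steps.

## 3 Main results

### 3.1 Statement of the main results for linear ODEs

**Theorem 3.1.** *For every admissible scheme and every $K$ there are $c,C>0$ with the following property. If $A\in\mathcal S(K,L)$, $L\bar h\le c$ and CFL$(c)$ holds, then the step matrices are defined and satisfy (2.1).*

**Theorem 3.2.** *Consider a Runge–Kutta method of linear order $p$.*

1. *It inherits stability under a CFL condition if and only if $p$ is odd and it is locally dissipative.*
2. *If it is regular, it inherits stability on uniform meshes if and only if $p$ is odd and it is dissipative.*
3. *If it is regular, it inherits stability on all meshes if and only if $p$ is odd, it is dissipative, and $R(\infty)=0$.*

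*When the relevant condition fails, there are fixed $K,\alpha>0$, a sequence of smooth periodic $2\times2$ systems, and corresponding meshes of the relevant class, such that*
$$\|X(t,s)\|\le Ke^{-\alpha(t-s)}\ \ (t\ge s),\qquad A\in\mathcal S(K,L),\qquad L\to0,\qquad\bar h\to0,$$
*while the numerical solutions have a Lyapunov exponent of at least $\frac12\ln2$. In case 1, also $\bar h\sup_t\|A(t)\|\to0$.*

The next two theorems are stated for an admissible scheme.

**Theorem 3.3.** *For $0<\lambda<1$ there are $c,C>0$, depending also on $\lambda$, with the following property. Let $A\in\mathcal S(K,L)$ and $\|X(t,s)\|\le Ke^{-\alpha(t-s)}$ for all $t\ge s$. If $L\le c\alpha$, $\alpha\bar h\le c$ and CFL$(c)$ holds, then*
$$\|\Phi(n,m)\|\le Ce^{-\lambda\alpha(t_n-t_m)}\qquad(n\ge m).$$

Smallness of $L$ can be replaced by the familiar feature of stiff problems that solutions become smooth after a short transient.

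**Theorem 3.4.** *Let all methods of the scheme have stage order $\ell\ge1$. There is $\theta_0>0$, depending only on $K$ and the scheme, with the following property. Suppose that $A\in\mathcal S(K,L)$ is $C^\ell$, and that for some $\Theta\le\theta_0/L$ and $M_1\ge1$,*
$$\|\partial_t^jX(t,s)\|\le M_1\Theta^{-j}\qquad(j=1,\ \ell+1;\quad\Theta\le t-s\le6\Theta).\tag{3.1}$$
*If $\bar h\le c\Theta/M_1^2$ and CFL$(c)$ holds, then for all $\gamma\ge-1/\Theta$,*
$$\tfrac12\mathfrak m(\gamma)-CM_1(\bar h/\Theta)^\ell\ \le\ \mathfrak m_h(\gamma)\ \le\ \tfrac32\mathfrak m(\gamma)+CM_1(\bar h/\Theta)^\ell .$$

Thus, to the right of $-1/\Theta$, each of the two Sacker–Sell spectra lies in the set where the other margin is $O(\bar h^\ell)$. Theorem 3.4 and Section 2.3 give the following consequence.

**Corollary 3.5.** *Assume the hypotheses of Theorem 3.4.*

1. *If $\gamma\ge-1/\Theta$ and $\dot x=(A-\gamma I)x$ has an exponential dichotomy on $\mathbb R$, then $\gamma$ lies outside the numerical spectrum for $\bar h<h^*$.*
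2. *If $\|X(t,s)\|\le K_1e^{-\alpha(t-s)}$ and $0<\gamma<\min\{\alpha,1/\Theta\}$, then $\|\Phi(n,m)\|\le C^*e^{-\gamma(t_n-t_m)}$ for $\bar h<h^*$.*

*The constants $h^*$ and $C^*$ depend only on the scheme, on $K,M_1,\Theta,\gamma$, and on the dichotomy or decay constants.* ∎

### 3.2 Stability of the test problems

We begin with the two-dimensional test problem (1.1), in the Euclidean norm.

*Proof of necessity in Theorem 3.2.* If $|R(iy)|>1$ for some real $y$, use $A=(-1+iy/h)I$ with constant step $h=1/N$. In part 1, when $p$ is odd and $i^q\kappa>0$, use this example with $y=h^{1/(2q)}$. The numerical growth rate tends to infinity in both cases.

In the remaining cases we use (1.1). Put $A_0=A+\alpha I$. For $t\in[0,1]$,
$$(I-\tau A_0(t))^{-1}=\frac{I-\Pi_1}{1-i\tau\Omega}+\frac{\Pi_1}{1-i\tau(\Omega+\Delta\phi(t))},$$
and a similar formula holds on $[1,2]$. Differentiating and using (2.3), we find that $A_0,A\in\mathcal S(K,L)$ with
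$$L=\|\Pi_1\|\,\|\phi'\|_\infty\,\Delta/\Omega .$$

Take $h=1/N$, and put $y=h\Omega$, $\eta=h\Delta$ and $\phi_j=\phi(j/N)$. The product of the matrices $R(hA_0(t_j))$ over $[0,1]$ is
$$R(iy)^N\big(I+(\zeta_N-1)\Pi_1\big),\qquad\zeta_N=\prod_{j=0}^{N-1}\frac{R(iy+i\eta\phi_j)}{R(iy)}.$$
Over $[1,2]$ the same formula holds with $\Pi_2$. We shall choose a sequence of parameters, independent of $a$ and $\alpha$, along which $N\to\infty$, all partial products within a period stay bounded, and
$$\eta/y\to0,\qquad|R(iy)|^N\to1,\qquad\zeta_N\to\zeta\ne1.\tag{3.2}$$

Suppose this has been done. The modulus of the trace of the product over $[0,2]$ tends to
$$|2\zeta+(\zeta-1)^2(1+a^2)|,$$
which exceeds $8$ for a suitable fixed $a$. By Lemma 2.6, applied after rescaling time,
$$\Phi_j=R(hA_0(t_j))+O\big(h(L+\alpha)\big).$$
The discrete Gronwall inequality shows that the true period matrix differs from the frozen product by $O(L+\alpha)$. Fix $\alpha$ small. Since $L\to0$, the period matrix eventually has trace of modulus at least $4$, and therefore an eigenvalue of modulus at least $2$. This gives the stated Lyapunov exponent. It also contradicts (2.1), because $1/L\to\infty$.

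It remains to arrange (3.2). We use $\eta\sum_j\phi_j=\Delta(1+O(N^{-2}))$ and $e^{i\Delta}=1$.

*(i) $p$ is even.* Let $y=N^{-1/(q+1/2)}$, and choose $\Delta\in2\pi\mathbb N$ with $\Delta y^{q-1}\to\pi/(q|\kappa|)$. Then $\eta/y=O(y^{1/2})$, and $h\|A\|\to0$. Since $q$ is odd,
$$|R(iw)|=1+O(y^{q+1})=1+o(1/N)\qquad(|w|\le2y).$$
The derivative of $\ln R(iw)-iw$ is $q\kappa i^qw^{q-1}(1+O(w))$. Consequently
$$\ln\zeta_N=i\Delta+q\kappa i^qy^{q-1}\Delta+o(1),$$
and $\zeta=-1$. This case does not require regularity.

In (ii) and (iii) the method is regular and $|R|\le1$ on the imaginary axis, so the partial products are bounded.

*(ii) $|R(iy)|=1$ for some finite $y>0$.* Keep this $y$ fixed. Since $R$ is rational and nonconstant,
$$\ln\frac{R(iy+iw)}{R(iy)}=i\lambda w+\kappa'w^l+O(w^{l+1})$$
with $l\ge2$ and $\kappa'\ne0$. The number $\lambda$ is real, because $|R|$ has a maximum on the axis at $iy$. Choose $\vartheta>0$ such that
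$$\zeta=\exp\Big(\vartheta\kappa'\int_0^1\phi^l\Big)\ne1 .$$
By recurrence of rotations, we can let $\Delta\to\infty$ in $2\pi\mathbb N$ with $e^{i\lambda\Delta}\to1$. Put $N=\lceil(\Delta^l/\vartheta)^{1/(l-1)}\rceil$. Then $N\eta^l\to\vartheta$ and $\eta\to0$, so $\zeta_N\to\zeta$.

*(iii) $|R(\infty)|=1$.* The maximum principle gives $|R|\le1$ in the left half-plane. This forces
$$\ln\big(R(z)/R(\infty)\big)=\kappa'/z+O(z^{-2})$$
with real $\kappa'\ne0$, since a leading term of higher order would have positive real part on some ray in that half-plane. Let $y=N^{2/3}$, and choose $\Delta\in2\pi\mathbb N$ with $\Delta/y^2\to\pi/|\kappa'|$. Then $\eta/y=O(N^{-1/3})$ and $N\ln|R(iy)|=O(N^{-1/3})$. Also $\ln\zeta_N=i\kappa'\Delta y^{-2}+o(1)$, so $\zeta=-1$.

This proves necessity in parts 1 and 2. For part 3, suppose that $R(\infty)\ne0$. Take $\alpha=1$, and fix $a$ with $e^{-2}R(\infty)^2(2+4a^2)>8$. Given $\bar h$, choose $\Delta$ and $[t',t'']\subset(0,1)$ so that $t''-t'\le\bar h$ and $\Delta\int_{t'}^{t''}\phi=\pi$.

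Cover each interval $[t'+j,t''+j]$ by a single step. As $\Omega\to\infty$, the matrices $J_{(i)}$ in (2.6) tend to zero. So the matrix of this step tends to $R(\infty)I$, and $L\to0$. After fixing a large $\Omega$, cover the rest of each period by a mesh so fine that the propagator there is as close to the exact one as we wish.

The period matrix is then arbitrarily close to a scalar of modulus at least $e^{-2}R(\infty)^2$ times $(I-2\Pi_2)(I-2\Pi_1)$. The latter matrix has trace $2+4a^2$, and the conclusion follows as before. ∎

**Remark 3.6.** Exponential decay need not be inherited without some extra hypothesis, such as those of Theorems 3.3 and 3.4. For odd $p$, take $\Omega=\Delta\to\infty$ and $N=\lceil\Delta^{q/(q-1)}\rceil$ in (1.1). Then $L$ is fixed, $Ny^q\to1$, and
$$|R(iy)|^N\to e^{i^q\kappa},\qquad\zeta_N\to\exp\Big(i^q\kappa\int_0^1\big((1+\phi)^q-1\big)\Big)\ne1 .$$
Here $h\Omega\to0$, and $\Phi_j=R(hA_0(t_j))+O(h\alpha+h^2\Omega)$ directly from the stage equations. Large $a$ and small $\alpha$ again give exponential growth.

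We turn to the scalar test problem. Fix an admissible scheme, and attach a function $S\in\mathcal R$ to each of its methods. For a free method take $S=R$. For a restricted method, Lemma 7.1 provides $S=R+O(z^{q+1})$ with $|S(iy)|<1$ for $0<|y|\le\infty$. Since $q$ is even, there are $\mu>0$ and $0<\beta<1$ such that all these functions satisfy
$$|S(iy)|\le e^{-\mu\min\{1,y^q\}},\qquad|S(\infty)|\le\beta,\qquad|S(iy)-S(\infty)|+(1+|y|)|S'(iy)|\le\frac C{1+|y|},$$
$$\Big|\frac{d^j}{dy^j}\big(e^{-iy}S(iy)\big)\Big|\le C|y|^{q-j}\qquad(j=1,2;\ y\in\mathbb R).\tag{3.3}$$

A *window* is a set $W=[m,n)$ of $|W|=n-m$ consecutive steps. Let $R_j$ and $S_j$ belong to the method used at step $j$, and put
$$T_W=t_n-t_m,\qquad\sigma_W=\Big(\sum_{j\in W}h_j^q\Big)^{1/q},\qquad F_W(z)=\prod_{j\in W}S_j(h_jz).$$
Note that $\sigma_W\le T_W$ and $\sigma_W\le\sqrt{\bar hT_W}$. We use the cutoffs
$$\chi_\tau(z)=(1-\tau z)^{-3q},\qquad\psi_\tau=1-\chi_\tau,$$
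where $\|\chi_\tau\|_*=1$. We also use the weighted norms
$$[F]^{(l)}_{\tau,T}=\sum_{j=0}^l\tau^j\int_0^\infty\Big(1+\frac{|s-T|}\tau\Big)|k_F^{(j)}(s)|\,ds .$$
Let $F\in\mathcal R_{l+1}$, and let $S$ be a fixed element of $\mathcal R$. Convolution gives
$$[S(h\,\cdot)F]^{(l)}_{\tau,T}\le C_S(1+h/\tau)[F]^{(l)}_{\tau,T}.\tag{3.4}$$

**Lemma 3.7.** *For all windows and all step sizes:*

1. $\|F_W\|_*\le C_0$.
2. *If $r\in\mathbb N$ and $\max_Wh_j\le\sigma_W/(3r)$, then* $\|F_W\psi_\tau\|_*\le C\big((\tau/\sigma_W)^{1/2}+\beta^r\big)$.
3. *If $\sigma_W\le3\tau/\epsilon$, then* $[F_W\chi_\tau]^{(q+1)}_{\tau,T_W}\le C_\epsilon$.

*Proof.* The factors commute, so we may label the steps $h_1\ge\dots\ge h_n$. Then
$$F_W=\prod_jS_j(\infty)+\sum_i\Big(\prod_{j<i}S_j(\infty)\Big)H_i,\qquad H_i=\big(S_i(h_iz)-S_i(\infty)\big)\prod_{j>i}S_j(h_jz).$$
Put $\sigma_i=(\sum_{j\ge i}h_j^q)^{1/q}$. We claim that
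$$\|H_i\|_*\le C,\qquad\|H_i\psi_\tau\|_*\le C(\tau/\sigma_i)^{1/2}.\tag{3.5}$$
Part 1 follows by summing a geometric series. Under the hypothesis of part 2 we have $n>r$ and $\sigma_i\ge\frac23\sigma_W$ for $i\le r$. The remaining terms contribute $O(\beta^r)$, so part 2 follows too.

To prove (3.5), we may take $i=1$ and $\tau\le\sigma:=\sigma_1$. Extend $\|\cdot\|_*$ to Fourier transforms of finite measures on $\mathbb R$, as the total variation of the measure. This norm is unchanged by a factor $e^{-iT\xi}$. The Carlson–Beurling inequality $\|G\|_*\le C(\|G\|_2\|G'\|_2)^{1/2}$ gives
$$\|G\|_*\le C(\sup|G|+\lambda\sup|G'|)\qquad\text{if }\operatorname{supp}G\subset[-2\lambda,2\lambda].$$

Take a smooth dyadic partition of unity $\{w_l\}_{l\ge0}$. With $\lambda=2^l/\sigma$, the function $w_l$ is supported in $|\xi|\le2\lambda$, and also in $|\xi|\ge\lambda/2$ when $l\ge1$. Put
$$N=\sum_j\min\{1,(h_j\lambda)^q\},\qquad T'=\sum_{j\ge2,\ h_j\lambda\le1}h_j,\qquad G(\xi)=e^{-iT'\xi}H_1(i\xi).$$
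By (3.3) and the bounds preceding it, there is $\mu'>0$ such that on the support of $w_l$,
$$|G|+\lambda|G'|\le\frac{C(1+N)e^{-\mu'N}}{1+h_1\lambda}.$$
For $l=0$ we have $N=1$, and no decay of the factors is used.

If $h_1\lambda\le1$, then $N=2^{lq}$. If $h_1\lambda>1$, then $N\ge(\sigma/h_1)^q\ge\sigma/h_1$. In both cases the right side is at most $C2^{-l}$. Hence $\|w_lH_1(i\cdot)\|_*\le C2^{-l}$. A factor $\psi_\tau(i\xi)$ multiplies this bound by at most $C\min\{1,\tau\lambda\}\le C(\tau\lambda)^{1/2}$. Summation over $l$ proves (3.5).

For part 3, scale so that $\tau=1$, and let $E(\xi)=e^{-iT_W\xi}F_W(i\xi)$. By (3.3),
$$|E|\le1,\qquad|E'|+|E''|\le C_\epsilon(1+|\xi|)^{2q-2}.$$
Thus $\xi^jE(\xi)\chi_1(i\xi)$ is bounded in $H^2(\mathbb R)$ for $j\le q+1$. Plancherel's theorem and the Cauchy–Schwarz inequality give the claim. ∎

### 3.3 Proof of the main results for linear ODEs

Let $B$ be normalized, and suppose that $h_j\|B(t_j)\|\le c$ at restricted steps. For $W=[m,n)$ put
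$$P_W=R_{n-1}(h_{n-1}B(t_{n-1}))\cdots R_m(h_mB(t_m)),\qquad P_\emptyset=I,$$
and take $t_*=t_m$ in the definition of $\langle\cdot\rangle$. We assume that $T_W\le\theta$, with $\theta$ and $c$ so small that Section 2.4 applies to the finitely many rational functions used below.

The first step compares the low-frequency part of $P_W$ with an average of exact propagators.

**Lemma 3.8.** *Suppose that $\|P_{W'}\|\le M$ for every proper subwindow $W'$ of $W$, including the empty one. Let $0<\epsilon\le1$ and $\epsilon\sigma_W/3\le\tau\le\epsilon\sigma_W$. Let $G=1$, or let $G=(2-\chi_\tau)\psi_{\tau'}$ with $0<\tau'\le3\tau$. Then*
$$\big\|P_W\,(\chi_\tau G)(B(t_m))-\langle k_{F_W\chi_\tau G}\rangle\big\|\le C_\epsilon M(\theta+c).$$

*Proof.* For $F\in\mathcal R_2$ define
$$V_t(F)=J_\tau(t)\langle k_F+\tau k_F'\rangle,$$
and abbreviate $[F]^{(l)}_{\tau,t-t_m}$ to $[F]^{(l)}_t$. For constant $B$, the matrix $V_t(F)$ equals $F(B)$. In general it has the following properties:
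$$\|V_t(F)\|\le C[F]_t^{(1)},\qquad\|V_t(F)-V_{t'}(F)\|\le K|t-t'|\,[F]^{(1)}_t,\tag{3.6}$$
$$\|V_t(F)-\langle k_F\rangle\|\le C\tau[F]_t^{(1)},\tag{3.7}$$
$$\|B(t)V_t(F)-V_t(zF)\|\le C[F]_t^{(2)}\qquad(F\in\mathcal R_3).\tag{3.8}$$
The estimates (3.6) follow from the definition. For (3.7), apply Lemma 2.4 with $g=k_F$, multiply by $\tau$, and use $\tau BJ_\tau=J_\tau-I$. For (3.8), apply Lemma 2.4 with $g=k_F+\tau k_F'$. In both applications $g(0)=0$.

Next let $S$ be one of our fixed rational functions, and let $F\in\mathcal R_3$ and $h\le3\tau/\epsilon$. Then
$$\|S(hB(t))V_t(F)-V_t(S(h\,\cdot)F)\|\le C_\epsilon h[F]^{(2)}_t.\tag{3.9}$$
Indeed, for $S=(z_0-z)^{-1}$, apply (3.8) to $F_1=F/(z_0-hz)$. This gives
$$(z_0-hB(t))V_t(F_1)=V_t(F)+O\big(h[F_1]_t^{(2)}\big),$$
and Lemma 2.5 and (3.4) finish the estimate. The general case follows by taking sums and products.

Put $F_j=F_{[m,j)}\chi_\tau G$ and $v_j=V_{t_j}(F_j)$ for $m\le j\le n$. By Lemma 3.7(3) and (3.4), $[F_j]_{t_j}^{(q+1)}\le C_\epsilon$. We show that $v_j$ almost solves the difference equation.

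*Initial value.* By (2.4), $V_{t_m}((1-\tau z)^{-2})=J_\tau(t_m)^2+O(\tau)$. Then (3.8) gives $V_{t_m}((1-\tau z)^{-3})=J_\tau(t_m)^3+O(\tau)$. Multiplying by the remaining factors with (3.9), we obtain
$$\|v_m-(\chi_\tau G)(B(t_m))\|\le C_\epsilon\tau.$$

*Defects.* Since $h_j\le\sigma_W\le3\tau/\epsilon$, estimates (3.6) and (3.9) give
$$\|v_{j+1}-S_j(h_jB(t_j))v_j\|\le C_\epsilon h_j .$$
At a free step, $S_j=R_j$. At a restricted step, $R_j-S_j=O(z^{q+1})$ and $\|h_jB(t_j)\|\le c$, so
$$\|(R_j-S_j)(h_jB(t_j))v_j\|\le Cc\,\|(h_jB(t_j))^qv_j\|.$$
Apply (3.8) to $(h_jz)^iF_j$ for $0\le i<q$. This shows that $(h_jB(t_j))^qv_j$ differs from $V_{t_j}((h_jz)^qF_j)$ by at most $C_\epsilon h_j$. By (3.6), the latter matrix has norm at most $C_\epsilon(h_j/\tau)^q$. Thus every step satisfies
$$\|v_{j+1}-R_j(h_jB(t_j))v_j\|\le C_\epsilon\big(h_j+c(h_j/\tau)^q\big).$$

These defects sum to at most $C_\epsilon(\theta+c)$, because $\sum(h_j/\tau)^q\le(3/\epsilon)^q$. They are propagated only over proper subwindows, so
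$$\|v_n-P_Wv_m\|\le C_\epsilon M(\theta+c).$$
Finally, use $\|P_W\|\le CM$ and $\tau\le\theta$ for the initial error, and apply (3.7) to $v_n$. ∎

The second step shows that high frequencies are damped, and removes the hypothesis involving $M$.

**Proposition 3.9.** *Let $A=B+\omega I$, where $B$ is normalized and $0\le\omega\le\ln K$. For every $\delta>0$ there are $\theta,c,C_\delta>0$ such that the following holds for each window $W=[m,n)$ with $T_W\le\theta$, provided $h_j\|B(t_j)\|\le c$ at restricted steps.*

1. *$\|\Phi(n,m)\|\le C$, with $C$ independent of $\delta$.*
2. *If $\bar h\le T_W/C_\delta$, there is a function $k$ on $[0,\infty)$ with*
$$\int k=1,\qquad\int|k|\le C_0,\qquad\int|s-T_W|\,|k(s)|\,ds\le C_\delta\sqrt{\bar hT_W},$$
$$\|\Phi(n,m)-\langle k\rangle\|\le3\delta .$$

*Proof.* Write $\Psi_\tau(t)=\psi_\tau(B(t))$. By Lemma 2.5, $\|\Psi_\tau(t)\|\le C_1$ for some $C_1\ge1$, and $\Psi_\tau$ is $C$-Lipschitz. Set
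$$M=KC_0+C_1+1,$$
and assume, as we may, that $\delta\le1/(4C_1)$. We shall choose a large integer $r$, then a small $\epsilon$, and then small $\theta$ and $c$, in this order.

We prove by induction on $|W|$ that $\|P_W\|\le M$ and that, for $0<\tau\le\epsilon\sigma_W$,
$$\|P_W\Psi_\tau(t_m)\|\le\begin{cases}\delta,&|W|\ge r,\\ C_1+\delta,&|W|<r.\end{cases}\tag{3.10}$$
Assume both statements for all proper subwindows of $W$. It suffices to prove (3.10) for $W$. Indeed, Lemma 3.8 with $G=1$ and $\tau=\epsilon\sigma_W$ gives
$$\|P_W-\langle k\rangle\|\le\|P_W\Psi_\tau(t_m)\|+\delta,\qquad k=k_{F_W\chi_\tau},\tag{3.11}$$
once $\theta$ and $c$ are small. Since $\|\langle k\rangle\|\le KC_0$, this yields $\|P_W\|\le M$.

We shall use one commutation estimate. The matrix $\Psi_\tau(t_j)$ commutes with the $j$th factor of $P_W$. Telescoping therefore shows that, for a proper subwindow $W'=[m,m')$,
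$$\|P_{W'}\Psi_\tau(t_m)-\Psi_\tau(t_{m'})P_{W'}\|\le CM^2\theta.\tag{3.12}$$

*Case 1: some step $j\in W$ has $h_j\ge\sigma_W/(3r)$.* This includes all windows with $|W|<r$. If all free methods have $R(\infty)=0$, let $W_0=\{j\}$ and set $\rho=1$. Otherwise let $W_0$ be a subwindow that contains $j$ and has $\min\{r,|W|\}$ steps. In either case,
$$\tau/h_i\le\epsilon':=3r\rho^r\epsilon\qquad(i\in W_0).$$

Suppose that $W_0$ contains a restricted step $i$. Then $\|\tau B(t_i)\|\le\epsilon'$, so $\|\Psi_\tau(t_m)\|\le C(\epsilon'+\theta)$. Since $\|P_W\|\le CM$, (3.10) follows.

Suppose instead that all steps of $W_0$ are free, and let $t$ be its initial time. By Lemma 2.5, replacing each $B(t_i)$ by $B(t)$ changes $P_{W_0}$ by at most $C^r\theta$. Both $z(R_i(z)-R_i(\infty))$ and $\psi_1(z)/z$ belong to $\mathcal R$. Hence
$$\big\|\big(R_i(h_iB(t))-R_i(\infty)I\big)\Psi_\tau(t)\big\|\le C\tau/h_i\le C\epsilon'.$$
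Expanding the product gives
$$\|P_{W_0}\Psi_\tau(t)\|\le C_1\prod_{i\in W_0}|R_i(\infty)|+C^r(\epsilon'+\theta).$$
If $W_0=W$ and $|W|<r$, this proves (3.10). In every other situation the product on the right is at most $\beta^r$. We then use (3.12) to move $\Psi_\tau$ past the steps that precede $W_0$, and obtain
$$\|P_W\Psi_\tau(t_m)\|\le M^2\big(C_1\beta^r+C^r(\epsilon'+\theta)\big)+CM^3\theta\le\delta .$$

*Case 2: every step has $h_j<\sigma_W/(3r)$.* Split $W$ into consecutive windows $W'=[m,m')$ and $W''=[m',n)$, each carrying at least a third of $\sum_W h_j^q$. Then $\sigma_{W'},\sigma_{W''}\ge\sigma_W/3$, and both windows have more than $r$ steps.

Let $\tau_1=\epsilon\sigma_W/3$, and write
$$\psi_\tau=\psi_{\tau_1}^2\psi_\tau+\chi_{\tau_1}G,\qquad G=(2-\chi_{\tau_1})\psi_\tau .$$
For the first term, (3.12) and the induction hypothesis give the bound
$$\|P_{W''}\Psi_{\tau_1}(t_{m'})\|\,\|P_{W'}\Psi_{\tau_1}(t_m)\|\,C_1+CM^3\theta\le C_1\delta^2+CM^3\theta.$$
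For the second term, Lemmas 3.8 and 3.7(2) give the bound
$$3K\|F_W\psi_\tau\|_*+C_\epsilon M(\theta+c)\le C(\epsilon^{1/2}+\beta^r)+C_\epsilon M(\theta+c).$$
Since $C_1\delta^2\le\delta/4$, the sum is at most $\delta$. This completes the induction.

By Lemma 2.6 and the discrete Gronwall inequality,
$$\|\Phi(n,m)-P_W\|\le CM^2\theta e^{CM\theta}\le\delta$$
for small $\theta$. This proves part 1. If $C_\delta\ge r$, the hypothesis of part 2 implies $|W|\ge r$. The last estimate of part 2 then follows from (3.10) and (3.11). The properties of $k$ follow from $F_W(0)\chi_\tau(0)=1$ and Lemma 3.7(1) and (3). ∎

*Proof of Theorem 3.1.* Normalize as in Section 2.4. At restricted steps, $h_j\|B(t_j)\|\le(1+\omega)c$. Apply Proposition 3.9 with a fixed $\delta$. If $\bar h\le\theta/2$, a window of length at most $1$ splits into at most $2/\theta+1$ windows of length at most $\theta$. This proves (2.1), and with it the sufficiency statements of Theorem 3.2. ∎

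*Proof of Theorem 3.3.* Rescale so that $L=1$. Then $A$ itself is normalized, and $\alpha\ge1/c$. Choose $T_0\ge1$ with $(KC_0+2)e^{-(1-\lambda)T_0}\le1$, and apply Proposition 3.9 with $\omega=0$ and $3\delta=e^{-2T_0}$.

For small $c$, both parts of the proposition apply to every window of length $T$ with $T_0\le\alpha T\le2T_0$. For such a window,
$$\|\Phi(n,m)\|\le3\delta+K\int|k(s)|e^{-\alpha s}ds\le e^{-2T_0}+KC_0e^{-\alpha T}+KC_\delta\sqrt{2T_0c}.$$
For small $c$ this is at most $(KC_0+2)e^{-\alpha T}\le e^{-\lambda\alpha T}$. Any window splits into windows of this kind and one shorter window, to which part 1 of the proposition applies. ∎

*Proof of Theorem 3.4.* Normalize as in Section 2.4. Let $E_j$ be the numerical propagator from $s_j$ to $s_{j+1}$ minus $X(s_{j+1},s_j)$. Put $T=s_{j+1}-s_j$ and $u(s)=Y(s_j+s,s_j)$.

Use (3.1) for $|s-T|\le\Theta$, and $\|u\|\le K$ for other $s$. This gives
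$$\|u(s)-u(T)\|\le CM_1|s-T|/\Theta\qquad(s\ge0).$$
Also $\|u(T)-X(s_{j+1},s_j)\|\le3K\omega\Theta$. Proposition 3.9 now yields
$$\|E_j\|\le3\delta+3K\omega\Theta+CC_\delta M_1\sqrt{\bar h/\Theta}\le\tfrac12e^{-3},$$
where we choose first $\delta$, and then $\theta_0$ and $c$.

The matrix $E_jX(s_j,s_{j-1})$ is the global error on $[s_j,s_{j+1}]$ for the solution $X(t,s_{j-1})$, to which (3.1) applies. By (2.5) and Theorem 3.1,
$$\|E_jX(s_j,s_{j-1})\|\le CM_1(\bar h/\Theta)^\ell .$$

Let $\mathcal E=\mathcal P_\gamma-\mathcal X_\gamma$. For $\gamma\ge-1/\Theta$ the exponential weights are at most $e^3$. Hence
$$\|\mathcal E\|\le\tfrac12,\qquad\|\mathcal E\mathcal X_\gamma\|\le CM_1(\bar h/\Theta)^\ell.$$
The theorem follows from the identity
$$I-\mathcal P_\gamma=(I-\mathcal E)(I-\mathcal X_\gamma)-\mathcal E\mathcal X_\gamma,$$
because $U\mapsto\|U^{-1}\|^{-1}$, extended by zero, is $1$-Lipschitz. ∎

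## 4 Nonlinear stability

Let $f$ be $C^1$, and let $x\in C^{\ell+1}$ solve $\dot x=f(x,t)$ for $t\ge t_0$, with $\|x^{(\ell+1)}\|\le M_2$. Assume that
$$A(t)=Df(x(t),t)\in\mathcal S(K,L).$$
In place of a one-sided Lipschitz condition, we assume the analogue of (S2) in the state variable:

- **(S3)** For $0<\tau\le1/L$, the matrix $(I-\tau Df(y,t))^{-1}$ exists and is $\Lambda$-Lipschitz in $y$ on the ball $\|y-x(t)\|\le1/\Lambda$.

Use an admissible scheme of stage order $\ell$ for the steps $0\le n<n_*\le\infty$. Let $\Phi$ be its propagator for the variational equation, and put
$$\Gamma=\sup_{n\le n_*}\sum_{j<n}h_j\|\Phi(n,j+1)\|.$$
On a bounded time interval, Theorem 3.1 bounds $\Gamma$ independently of the stiffness. On a half-line the same is true under the hypotheses of Theorem 3.3 or Corollary 3.5(2).

**Theorem 4.1.** *There are $c,C>0$ with the following property. Suppose that $L\bar h\le c$, that CFL$(c)$ holds, and that*
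$$\Lambda\Gamma^2M_2\bar h^\ell\le c\inf_nh_n.\tag{4.1}$$
*Then, starting from $x_0=x(t_0)$, the stage equations have solutions for which*
$$\sup_{n\le n_*}\|x_n-x(t_n)\|\le C\,\Gamma M_2\bar h^\ell .$$

For $\ell\ge2$, condition (4.1) holds on all sufficiently fine quasi-uniform meshes. For linear inhomogeneous equations it can be omitted, since $\Lambda$ can be taken arbitrarily small.

*Proof.* Fix a step, and write $h=h_n$, $\bar U_i=x(t_n+c_ih)$ and $G_i(y)=y-hf(y,t_n+c_ih)$. By Lemma 2.6 and (S3), $(DG_i)^{-1}$ is bounded by $C$ and is $\Lambda$-Lipschitz on the ball of radius $1/\Lambda$ about $\bar U_i$.

For $\|w\|\le1/(C\Lambda)$, solve
$$y'(s)=DG_i(y(s))^{-1}w,\qquad y(0)=\bar U_i,\qquad0\le s\le1 .$$
The solution stays in that ball. Its endpoint $U_i(w)$ depends continuously on $w$ and satisfies
$$G_i(U_i(w))=G_i(\bar U_i)+w,\qquad U_i(w)=\bar U_i+J_{(i)}w+N_i(w),\qquad\|N_i(w)\|\le C\Lambda\|w\|^2.$$
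In particular,
$$hf(U_i(w),t_n+c_ih)=h\dot x(t_n+c_ih)+(J_{(i)}-I)w+N_i(w).$$

Let $e_n=x_n-x(t_n)$, and seek stage values of the form $U_i(w_i)$. With $\mathcal T$ from (2.6) and $\mathbf w=(w_i)$, the stage equations become
$$(\mathcal T\mathbf w)_i=e_n+O(M_2h^{\ell+1})+O(\Lambda\|\mathbf w\|^2).$$
Suppose that $\Lambda(\|e_n\|+M_2h^{\ell+1})$ is small. Since $\mathcal T^{-1}$ is bounded, Brouwer's theorem gives a solution with $\|\mathbf w\|\le C(\|e_n\|+M_2h^{\ell+1})$. Inserting it in the update formula gives
$$\|e_{n+1}-\Phi_ne_n\|\le C_2\big(M_2h_n^{\ell+1}+\Lambda\|e_n\|^2\big).\tag{4.2}$$

Put $E=2C_2\Gamma M_2\bar h^\ell$, and assume that $\|e_j\|\le E$ for $j\le n$. Since $\Gamma\ge h_j$, condition (4.1) gives the smallness needed above. Summing (4.2) with the propagators $\Phi(n+1,j+1)$, we obtain
$$\|e_{n+1}\|\le C_2\Gamma\big(M_2\bar h^\ell+\Lambda E^2/\inf_jh_j\big).$$
By (4.1) this is at most $E$ when $c$ is small. Induction completes the proof. ∎

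## 5 Applications

### 5.1 Test ODEs

Suppose that $J=(I-\tau A)^{-1}$ is uniformly bounded, and that
$$\dot A=D_1A+AD_2+D_3$$
with bounded matrices $D_j(t)$. Then
$$\dot J=JD_1(J-I)+(J-I)D_2J+\tau JD_3J,$$
so (S2) holds with a constant that does not involve $\|A\|$. This allows large eigenvalues, real or oscillatory, to change at a bounded relative rate. It also allows eigenvectors to rotate at a bounded speed.

As an example, consider a stiff relative of the motivating equation in [23]:
$$A(t)=\frac1\varepsilon\,Q(t)\begin{pmatrix}0&1\\0&-1\end{pmatrix}Q(t)^T,$$
where $Q(t)$ is the rotation through the angle $t$. Both the norm and the Euclidean logarithmic norm of $A$ are of order $1/\varepsilon$. Condition (S2) holds uniformly in $\varepsilon$.

In the rotating frame the coefficient matrix is constant. As $\varepsilon\to0$, its eigenvalues are $-1+O(\varepsilon)$ and $-1/\varepsilon+O(1)$, and its eigenvectors tend to $(1,0)^T$ and $(1,-1)^T$. So (S1) and (3.1) also hold uniformly for small $\varepsilon$. By Corollary 3.5, every Radau IIA method gives uniformly decaying solutions on every mesh with $\bar h<h^*$, where $h^*$ is independent of $\varepsilon$.

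### 5.2 Standard methods and implicit–explicit switching

The stability functions of the Radau IA and IIA methods are first subdiagonal Padé approximants. They have odd order, vanish at infinity, and have modulus less than one on the punctured imaginary axis [10]. Theorem 3.2 gives the following table.

| Method | Linear order | Inherits stability |
|---|---|---|
| Implicit Euler, Radau IA, Radau IIA | odd | on all meshes |
| Bogacki–Shampine ($\kappa=-1/24$) | 3 | under a CFL condition |
| Dormand–Prince ($\kappa=1/3600$) | 5 | under a CFL condition |
| Gauss, Lobatto IIIC, trapezoidal rule, classical RK4 | even | no, even under a CFL condition |

One of the switching methods tested in [23] pairs the Bogacki–Shampine method with a four-stage, third-order SDIRK method whose diagonal entry is $1/4$. The stability function of the latter is
$$R(z)=\frac{1-z^2/8-z^3/48}{(1-z/4)^4}.$$
On the imaginary axis, the squared modulus of the denominator exceeds that of the numerator by
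$$\frac{y^4}{128}+\frac{5y^6}{9216}+\frac{y^8}{65536}.$$
The pair is therefore an admissible scheme. Theorem 3.1 proves its stability on every mesh with $L\bar h\le c$, for any switching rule that takes explicit steps only when $h_n\|A(t_n)\|\le c$.

## 6 Afterword

On the class $\mathcal S(K,L)$, the scalar test equation does decide stability for time-dependent problems. The deciding conditions are dissipativity and odd order, together with L-stability when step ratios are unrestricted. The negative results do not conflict with B-stability, since equation (1.1) has a large logarithmic norm.

The theory has limitations. The constants, including the CFL number, depend on $K$ and are far from optimal. Condition (S2) excludes turning points at which a large eigenvalue passes rapidly through zero. Methods with a singular Runge–Kutta matrix are classified only under a CFL condition. Theorem 3.4 compares dichotomy margins and makes no claim about the convergence of individual spectral endpoints. Extensions to turning points and to general linear methods remain open.

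## 7 Appendix

The following approximants are of a type studied by Ehle and Picel [7]. We include a proof of the properties used in Section 3.2.

**Lemma 7.1.** *Let $q=2s$ and let $\kappa$ be real with $i^q\kappa<0$. There is $S\in\mathcal R$ with $S(z)=e^z+\kappa z^q+O(z^{q+1})$ and $|S(iy)|<1$ for $0<|y|\le\infty$.*

*Proof.* Let $N_j(z)/N_j(-z)$ be the $j$th diagonal Padé approximant of $e^z$, with $N_j(0)=1$. The polynomial $N_j$ has positive coefficients and its zeros lie in $\operatorname{Re}z<0$. Moreover,
$$N_j(z)-e^zN_j(-z)=(-1)^{j+1}\varepsilon_jz^{2j+1}+O(z^{2j+2})$$
with $\varepsilon_j>0$; see [10, Sections IV.3 and IV.4]. For $\lambda\ge0$ put
$$S=\frac{U}{V},\qquad U=N_s(z)-\lambda zN_{s-1}(z),\qquad V=N_s(-z)-\lambda zN_{s-1}(-z).$$
Then $S=e^z+\kappa_\lambda z^q+O(z^{q+1})$ with $i^q\kappa_\lambda=-\lambda\varepsilon_{s-1}$. So $\kappa_\lambda=\kappa$ for some $\lambda>0$.

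The polynomial $|V(iy)|^2-|U(iy)|^2$ has degree at most $q$, and it equals $2\lambda\varepsilon_{s-1}y^q+O(y^{q+1})$ at zero. Hence it equals $2\lambda\varepsilon_{s-1}y^q$ identically. For $\lambda>0$ this shows that $V$ has no imaginary zeros and that $|S(iy)|<1$ for $0<|y|\le\infty$.

The leading coefficient of $V$ does not vanish for $\lambda\ge0$. At $\lambda=0$ the zeros of $V$ lie in the open right half-plane, so by continuity they remain there. ∎

## References

1. W. Auzinger, R. Frank, G. Kirlinger, A note on convergence concepts for stiff problems, *Computing* 44 (1990), 197–208.
2. W. Auzinger, R. Frank, G. Kirlinger, Extending convergence theory for nonlinear stiff problems, Part I, *BIT* 36 (1996).
3. N. Bakaev, A. Ostermann, Long-term stability of variable stepsize approximations of semigroups, *Math. Comp.* 71 (2002), 1545–1567.
4. P. Brenner, V. Thomée, On rational approximations of semigroups, *SIAM J. Numer. Anal.* 16 (1979), 683–694.
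5. K. Burrage, J. C. Butcher, Stability criteria for implicit Runge–Kutta methods, *SIAM J. Numer. Anal.* 16 (1979).
6. G. Dahlquist, A special stability problem for linear multistep methods, *BIT* 3 (1963).
7. B. L. Ehle, Z. Picel, Two-parameter, arbitrary order, exponential approximations for stiff equations, *Math. Comp.* 29 (1975).
8. C. González, C. Palencia, Stability of Runge–Kutta methods for abstract time-dependent parabolic problems: the Hölder case, *Math. Comp.* 68 (1999).
9. E. Hairer, Ch. Lubich, M. Roche, Error of Runge–Kutta methods for stiff problems studied via differential algebraic equations, *BIT* 28 (1988).
10. E. Hairer, G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, 1996.
11. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
12. R. Hersh, T. Kato, High-accuracy stable difference schemes for well-posed initial value problems, *SIAM J. Numer. Anal.* 16 (1979).
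13. A. T. Hill, A. Ilchmann, Exponential stability of time-varying linear systems, *IMA J. Numer. Anal.* 31 (2011).
14. T. Kato, Linear evolution equations of "hyperbolic" type, *J. Fac. Sci. Univ. Tokyo* 17 (1970).
15. T. Kato, H. Tanabe, On the abstract evolution equation, *Osaka Math. J.* 14 (1962).
16. H.-O. Kreiss, On difference approximations of the dissipative type for hyperbolic differential equations, *Comm. Pure Appl. Math.* 17 (1964).
17. H.-O. Kreiss, Difference methods for stiff ordinary differential equations, *SIAM J. Numer. Anal.* 15 (1978).
18. R. J. Sacker, G. R. Sell, A spectral theory for linear differential systems, *J. Differential Equations* 27 (1978). (Source of the spectrum used in Section 2.3.)
19. H.-O. Kreiss, L. Wu, On the stability definition of difference approximations for the initial boundary value problem, *Appl. Numer. Math.* 12 (1993).
20. G. Nickel, R. Schnaubelt, An extension of Kato's stability condition for nonautonomous Cauchy problems, *Taiwanese J. Math.* 2 (1998), 483–496.
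21. P. Brenner, V. Thomée, L. B. Wahlbin, *Besov Spaces and Applications to Difference Methods for Initial Value Problems*, Lecture Notes in Math. 434, Springer, 1975. (Source of the multiplier technique used in Lemma 3.7.)
22. H. Ranocha, D. I. Ketcheson, Energy stability of explicit Runge–Kutta methods for nonautonomous or nonlinear problems, *SIAM J. Numer. Anal.* 58 (2020).
23. A. J. Steyer, E. S. Van Vleck, A Lyapunov and Sacker-Sell spectral stability theory for one-step methods, arXiv:1511.08943.
24. E. Tadmor, Runge–Kutta methods are stable, arXiv:2312.15546.
25. N. Tanaka, Generation of linear evolution operators, *Proc. Amer. Math. Soc.* 128 (2000), 2007–2015.
26. V. Thomée, Stability of difference schemes in the maximum-norm, *J. Differential Equations* 1 (1965).
27. M. van Veldhuizen, D-stability, *SIAM J. Numer. Anal.* 18 (1981).
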